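\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Err}{\mathfrak E}
\newcommand{\scri}{\mathcal I}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\title{A short construction of multi-solitons for the energy critical wave equation in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
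Kadar constructed solutions of the energy critical wave equation on $\R^{3+1}$, and of a class of supercritical equations, that converge to a sum of moving solitons and emit no radiation. We give a short proof of his theorem. The approximate solution is built from advanced potentials, so it is regular across the light cone. It is corrected to a true solution by one weighted $L^2$ inequality for test functions, duality and a contraction. The proof needs no computer assistance, and it removes the non-resonance conditions on the velocities.
\end{abstract}

\section{Introduction}

We consider real solutions on $\R^{3+1}$ of
\begin{equation}\label{eq:main}
\Box\phi+f(\phi)=0,\qquad \Box=-\partial_t^2+\Delta,
\end{equation}
where $f$ is a polynomial divisible by $\phi^5$. The main example is the energy critical equation, $f=\phi^5$, with the ground state
\[
W(x)=\sqrt3\,(1+3|x|^2)^{-1/2}.
\]
The second example is the supercritical equation with $f=\phi^7-\phi^9$, whose ground state also decays like $1/r$, where $r=|x|$. Lorentz boosts turn ground states into travelling waves. Our aim is a new proof of the following result, which is Theorem 1.1 of \cite{Kad24b}.

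\begin{theorem}[Kadar; rough form of Theorem \ref{thm:main}]\label{thm:rough}
For each of the two equations there are configurations of several solitons with the following properties.

a) For every $N$ there is a polyhomogeneous function $\bar\phi$ on $t-r\gg1$ that approaches the sum of the solitons, does not radiate, and solves \eqref{eq:main} up to $O(r^{-5}(t-r)^{-N})$.

b) For large $N$ there is a solution $\bar\phi+\phi$ with $|\phi|\lesssim(t-r)^{-N+10}r^{-1/2}$.

c) This solution exists on a half space $t\geq T$. It converges in the energy norm to the sum of the solitons, whose paths are straight lines up to logarithmic corrections.
\end{theorem}

\subsection{Previous works}

Martel and Merle constructed multi-solitons for the energy critical equation in dimension 5, first with collinear velocities \cite{MM16} and later with arbitrary ones \cite{MM25}. In dimension 3 the solitons interact much more strongly, and the scaling mode is not square integrable. Theorem \ref{thm:rough} was proved in \cite{Kad24b}, building on \cite{Kad24a}, and we are not aware of another proof. Other kinds of dynamics in dimension 3 are constructed in \cite{Kad26,CHS26}.

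The approximate solution of \cite{Kad24b} has expansions at the solitons, at timelike infinity and at null infinity. It requires an infinite sequence of determinants to be nonzero, and the first few are checked by computer. The correction uses energy currents and conservation laws on a foliation with spacelike and null pieces, a dyadic iteration, Brouwer's theorem and compactness. A separate scattering theorem covers the region near spacelike infinity.

We use no result of \cite{Kad24a,Kad24b}, but we borrow several ideas. The alternation between two model problems comes from \cite{Kad24b}, which in turn follows Hintz \cite{Hin23}. The balance condition \eqref{eq:balance}, the logarithmic drift, the cancellation in Lemma \ref{lem:cancel} and the use of radiation in Section \ref{sec:rad} also come from \cite{Kad24b}. Offsetting a polynomial loss in the linear theory by a very accurate ansatz is familiar from \cite{KST09}. Deducing solvability from a weighted inequality for test functions is the classical method of \cite{Hor63}.

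\subsection{Heuristic}

Let $z_a$ be finitely many distinct velocities with $|z_a|<1$, and let $\gamma_a=(1-|z_a|^2)^{-1/2}$. The rest frame of $z_a$ has coordinates
\[
t_a=\gamma_a(t-z_a\cdot x),\qquad y_a=B_a(x-z_at),
\]
where $B_a$ stretches the direction of $z_a$ by the factor $\gamma_a$. The relative rapidity $\theta_{ab}>0$ is defined for $a\neq b$ by $\cosh\theta_{ab}=\gamma_a\gamma_b(1-z_a\cdot z_b)$.

From afar, a soliton looks like the field $c_a/|y_a|$ of a point charge. If the charge varies and no radiation escapes, its field is the advanced wave
\[
c_a(t_a+|y_a|)/|y_a|=c_a(t_a)/|y_a|+\dot c_a(t_a)+\dots
\]
Because of the scaling mode, a critical soliton cannot sit in a nonzero constant field. The regular part of the total field should therefore vanish on each ray $y_a=0$:
\begin{equation}\label{eq:heur}
\dot c_a(s)+\sum_{b\neq a}\frac{c_b(e^{\theta_{ab}}s)}{s\sinh\theta_{ab}}=0 .
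\end{equation}
The gradient of the field exerts a force of size $s^{-2}$, which produces the logarithmic drift.

\subsection{Main theorems and ideas of the proof}

A \emph{soliton} is a smooth radial solution $Q\neq0$ of $\Delta Q+f(Q)=0$ with $|Q|\lesssim\ip{x}^{-1}$. It is \emph{non-degenerate} if the kernel of $\Delta+f'(Q)$ in $\dot H^1$ is spanned by the $\partial_jQ$.\footnote{Radial symmetry follows from this condition. Translate $Q$ so that $\int xQ^6=0$. For a rotation field $\Omega$ we have $\Omega Q=b\cdot\nabla Q$ for some $b\in\R^3$, and pairing with $xQ^5$ gives $b=0$.}

\begin{definition}
A \emph{configuration} consists of distinct velocities $z_a$ and solitons $W_a$, with charges $c_a=\lim_{|x|\to\infty}|x|W_a(x)$, such that one of the following holds.
\begin{itemize}
\item[(S)] Every $W_a$ is non-degenerate.
\item[(C)] $f=\phi^5$ and $W_a=\sigma_a\lambda_a^{1/2}W(\lambda_a\,\cdot)$ with $\sigma_a=\pm1$, $\lambda_a>0$. The charges $c_a=\sigma_a\lambda_a^{-1/2}$ satisfy
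\begin{equation}\label{eq:balance}
h_a:=\sum_{b\neq a}\frac{c_b}{\sinh\theta_{ab}}=0\qquad\text{for all }a.
\end{equation}
\end{itemize}
\end{definition}

Case (S) covers the admissible polynomials of \cite{Kad24b}, with arbitrary velocities. It includes $\phi^7-\phi^9$, see Appendix \ref{app}. Condition \eqref{eq:balance} is the admissibility condition of \cite{Kad24b}, and Lemma \ref{lem:example} gives an example with four solitons. We do not need the further condition called strong admissibility there.

\begin{theorem}\label{thm:main}
Fix a configuration and an integer $N\geq2$. There are $T>0$, vectors $z_a'\in\R^3$ and functions $\bar\phi,\phi$ on $\{t\geq T\}\times\R^3$ such that the following hold.

a) $\bar\phi$ is polyhomogeneous: $\bar\phi\circ\Phi\in\sum_aW_a(y_a)+\A^{2,1}$, where the space $\A^{2,1}$ is defined in Section \ref{sec:notation} and $\Phi$ is the displacement \eqref{eq:Phi} of the soliton paths. For all $\alpha$,
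\[
|\partial^\alpha(\Box\bar\phi+f(\bar\phi))|\lesssim_\alpha(t+r)^{-N}.
\]

b) $\hat\phi=\bar\phi+\phi$ solves \eqref{eq:main}, and $\|\partial^\alpha\phi(t)\|_{L^2\cap L^\infty}\lesssim t^{-N}$ for $|\alpha|\leq N$.

c) Both $r\partial\bar\phi$ and $r\partial\hat\phi$ tend to $0$ along outgoing null rays, and
\[
\lim_{t\to\infty}\Big\|\partial\Big(\hat\phi-\sum_aW_a\big(B_a(x-z_at-z_a'\log t)\big)\Big)\Big\|_{L^2_x}=0 .
\]
Here and below $\partial=\nabla_{t,x}$.
\end{theorem}

Applied with $N+5$ in place of $N$, this contains Theorem \ref{thm:rough}. A time translation gives a solution on $t\geq0$ and shifts each path by a constant.

The paper \cite{Kad24b} also has a variant in which radiation holds the solitons in place. It is not needed for Theorem \ref{thm:main}, but it follows from the same argument.

\begin{theorem}\label{thm:rad}
Let $f=\phi^5$, and take any distinct velocities, signs and scales. For every $N\geq2$ there is a polyhomogeneous function $\bar\phi\in\sum_aW_a(y_a)+\A^{1,1}_1$ on $t-r\geq1$, with $[\bar\phi-W_a]^1_a=0$ (see Sections \ref{sec:notation} and \ref{sec:rad}), whose error is $O(t^{-N})$ together with all derivatives. For some $T$ there is a solution $\bar\phi+\phi$ on $\{t-r>2,\ t>T\}$, with $\phi$ as in Theorem \ref{thm:main}\,b).
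\end{theorem}

\paragraph{Ansatz.} The advanced potential of a homogeneous source is smooth across the cone $t=r$. We therefore work on the whole half space, and null infinity needs no separate treatment. The scaling mode is removed by solving \eqref{eq:heur} with a source. Resonances in this equation only produce logarithms.

\paragraph{Correction.} Let $L=\Box+f'(\bar\phi)$. For a function $\tau\sim t$ and large $m$ we prove
\[
m^2\|\tau^{-m-2}v\|_{L^2}\lesssim\|\tau^{-m}Lv\|_{L^2}
\]
for all test functions $v$ supported at late times. Errors of size $t^{-1}|\partial v|+t^{-2}|v|$ can be absorbed when $m$ is large. So we may cut $v$ into pieces that each see at most one soliton, and we may project out the translation modes. Hardy's inequality in time controls the scaling mode. Since $v$ has compact support, the unstable modes satisfy an elliptic estimate and require no shooting argument.

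\subsection{Outline of the paper}

Section \ref{sec:notation} contains the notation and the stationary theory. The ansatz is built in Section \ref{sec:ansatz}, the weighted inequality is proved in Section \ref{sec:linear}, and the theorems are deduced in Section \ref{sec:nonlinear}.

\section{Geometric set up and notation}\label{sec:notation}

\subsection{Geometry}

On the ray $y_a=0$, $t>0$, we have
\begin{equation}\label{eq:ray}
t_b=t_a\cosh\theta_{ab},\qquad |y_b|=t_a\sinh\theta_{ab}\qquad(b\neq a).
\end{equation}
For $t>0$ define
\[
\tau=\max\Big\{\frac{t}{2\max_a\gamma_a},\ \min\{2t,\min_at_a\}\Big\}.
\]
This function is Lipschitz, piecewise linear and comparable to $t$. Each linear piece has a timelike gradient, so $\partial_t\tau-|\nabla\tau|\gtrsim1$ almost everywhere. By \eqref{eq:ray}, $\tau=t_a$ near the $a$-th ray.

Fix $\delta<1/6$ so small that the cones $\K_a=\{|y_a|<6\delta t_a\}$ are disjoint and $\tau=t_a$ on $\K_a$. In $\K_a$ we write $(s,y)=(t_a,y_a)$, and $\nabla,\Delta$ act on $y$. Let $\chi_a=\chi(y_a/t_a)$, where $\chi\in C_c^\infty(\{|\cdot|<6\delta\})$ equals $1$ on $\{|\cdot|\leq5\delta\}$.

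Put $R=|(t,x)|$. We compactify $\{t\geq0,\ R\gg1\}$ to a manifold with corners by using the charts
\[
\Big(\frac1s,\ y\Big)\ \text{ for }|y|<2,\qquad
\Big(\frac1{|y|},\ \frac{|y|}s,\ \frac y{|y|}\Big)\ \text{ for }1<|y|<6\delta s,\qquad
\Big(\frac1R,\ \frac{(t,x)}R\Big)\ \text{ elsewhere}.
\]
There are two kinds of faces at infinity. The soliton face $F_a$ is given by $1/s=0$ in the first chart and by $|y|/s=0$ in the second. The face $I^+$ is given by $1/|y|=0$ in the second chart and by $1/R=0$ in the third. We set $d=\min_a\ip{y_a}$, so that $d\sim\ip y$ in $\K_a$ and $d\sim R$ outside the cones.

\subsection{Analytic notation}

A function is \emph{log-homogeneous} of degree $j$ if it is a finite sum of smooth homogeneous functions of degree $j$ times powers of the logarithm of the norm. We use the following spaces, with integers $p,q,j$.
\begin{itemize}
\item $\cL^q=s^{-q}\R[\log s]$.
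\item $\A^p$ consists of the smooth functions on $\R^3$ with an expansion at infinity in log-homogeneous terms of degrees $-p,-p-1,\dots$. We write $\cL^q\A^p$ for finite sums of products.
\item $\A^{p,q}$ consists of the polyhomogeneous functions on the compactification, smooth up to $t=0$, with \emph{order} $p$ at $I^+$ and order $q$ at every $F_a$. Order $p$ means that the expansion in the defining function $\varrho$ of the face has terms $\varrho^i\log^k\varrho$ with integers $i\geq p$, and finitely many $k$ for each $i$.
\item $\cH^{p,j}$ consists of the log-homogeneous functions of degree $-p$ on $\{t\geq0\}$ minus the rays, which near each ray have the form $s^{-p}\sum_{k\leq k_0}\log^ks\;g_k(y/s)$. Each $g_k$ must have an expansion at $0$ in log-homogeneous terms of degrees $j,j+1,\dots$.
\end{itemize}
All expansions may be differentiated term by term. We use only Borel's lemma on asymptotic summation and the following elementary properties; see \cite{Gri01} for background.

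Orders add under multiplication, and $\partial$ maps $\A^{p,q}$ to $\A^{p+1,q}$. In $\K_a$, the derivative $\partial_s$ maps $\A^{p,q}$ to $\A^{p+1,q+1}$. For every $\epsilon>0$,
\begin{equation}\label{eq:size}
|v|\lesssim R^{\epsilon-q}d^{\,q-p}\qquad\text{for }v\in\A^{p,q}.
\end{equation}
A function $v\in\A^{p,q}$ has \emph{leading parts}
\[
[v]^p_+\in\cH^{p,q-p}\quad\text{at }I^+,\qquad [v]^q_a\in\cL^q\A^{p-q}\quad\text{at }F_a .
\]
If a leading part vanishes, the order at that face improves by one. Conversely, any element of either space is the leading part of a function in $\A^{p,q}$. In the first case multiply it by a fixed cutoff $\psi$ that vanishes where some $|y_a|<1$ and equals $1$ where all $|y_a|>2$. In the second case multiply it by $\chi_a$.

\subsection{Eigenvalues and kernel elements}

Let $V_a=f'(W_a)$, let $\Z_a$ be the kernel of $\Delta+V_a$ in $\dot H^1$, and let $\ip{\cdot,\cdot}$ be the $L^2(\R^3)$ pairing. In case (C) it is classical \cite{Rey90,DM08} that $\Z_a$ is spanned by the $\partial_jW_a$ and $\Lambda W_a$, where $\Lambda=\frac12+y\cdot\nabla$. We normalise the scaling mode:
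\[
U_a=-2c_a^{-1}\Lambda W_a=|y|^{-1}+O(|y|^{-3}),\qquad \ip{V_a,U_a}=-\int\Delta U_a=4\pi .
\]

\begin{lemma}\label{lem:elliptic}
a) $\Delta$ maps the log-homogeneous functions of degree $j+2$ on $\R^3\setminus0$ onto those of degree $j$.

b) $W_a\in\A^1$, $W_a=c_a/|y|+O(|y|^{-3})$, and $\Z_a\subset\A^1$.

c) If $h\in\A^3$ is orthogonal to $\Z_a$, then $(\Delta+V_a)w=h$ has a solution $w\in\A^1$.
\end{lemma}

\begin{proof}
a) Put $\nu=j+2$ and $l=\log|y|$. We must show that $\nu(\nu+1)+\Delta_{S^2}+\partial_l(2\nu+1+\partial_l)$ is onto on $C^\infty(S^2)[l]$. On the kernel of $\nu(\nu+1)+\Delta_{S^2}$ it equals $\partial_l(2\nu+1+\partial_l)$, which is onto. On the orthogonal complement it is invertible, since $\partial_l$ lowers the degree in $l$.

b), c) By a) and Borel's lemma, any $h\in\A^3$ differs from an element of $\Delta\A^1$ by a Schwartz function. The multipole expansion then shows that the Newton potential $\Delta^{-1}$ maps
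\[
\A^3+O(\ip y^{-j-4})\quad\text{into}\quad\A^1+O(\ip y^{-j-1})\qquad(j\geq0).
\]
Apply this repeatedly to $W_a=-\Delta^{-1}f(W_a)$. We obtain an expansion to all orders, which may be differentiated by interpolation, since all derivatives of $W_a$ are bounded. The radial equation $(|y|W_a)''=O(|y|^{-4})$ gives the stated leading term.

Now $V_a\in\A^4$, so $\Delta+V_a:\dot H^1\to\dot H^{-1}$ is symmetric and Fredholm. As $h\in L^{6/5}\subset\dot H^{-1}$, there is a solution $w\in\dot H^1$. It is bounded with all its derivatives by elliptic regularity. The same iteration, applied to $w=\Delta^{-1}(h-V_aw)$, gives $w\in\A^1$. The case $h=0$ shows that $\Z_a\subset\A^1$.
\end{proof}

There are no boundary terms in Green's formula for a pair in $\A^p\times\A^{p'}$ with $p+p'\geq2$. In particular,
\begin{equation}\label{eq:green}
(\Delta+V_a)\A^0\perp\partial_jW_a,\qquad(\Delta+V_a)\A^1\perp\Z_a .
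\end{equation}

\begin{lemma}\label{lem:cancel}
Let $w\in\A^0$ solve $(\Delta+V_a)w=0$. In case (C), assume that $w\in\Z_a$. Then $\int f''(W_a)\,w\,kk'=0$ for all $k,k'\in\Z_a$.
\end{lemma}

\begin{proof}
Let $\Gamma,\Gamma'$ be among the $\partial_j$, or also $\Lambda$ in case (C). Differentiating the stationary equation along these two symmetries gives
\[
(\Delta+V_a)\Gamma\Gamma'W_a=-f''(W_a)\,\Gamma W_a\,\Gamma'W_a .
\]
Pair this with $w$. Green's formula applies, since $\Gamma\Gamma'W_a\in\A^3$ in case (S), and $w,\Gamma\Gamma'W_a\in\A^1$ in case (C).
\end{proof}

The operator $\Delta+V_a$ has finitely many positive eigenvalues $\kappa_i^2$, with orthonormal Schwartz eigenfunctions $Y_i$. Let $\eta^\perp$ denote the projection of $\eta$ onto the orthogonal complement of $\Z_a$ in $\dot H^1$.

\begin{lemma}\label{lem:coercive}
For $\eta\in\dot H^1$,
\[
\|\nabla\eta^\perp\|_{L^2}^2\lesssim\int\big(|\nabla\eta|^2-V_a\eta^2\big)+2\sum_i\kappa_i^2\ip{\eta,Y_i}^2 .
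\]
\end{lemma}

\begin{proof}
By the spectral theorem and density, the right side is at least $\sum_i\kappa_i^2\ip{\eta,Y_i}^2$. Its null space is therefore $\Z_a$. A nonnegative compact perturbation of $\|\nabla\eta\|^2_{L^2}$ is coercive modulo its null space.
\end{proof}

\section{Ansatz}\label{sec:ansatz}

We move the solitons by a change of variables. Let $\xi_a(s)\in\R^3$ be the sum of a term $\ell_a\log(\gamma_as)$, with $\ell_a\in\R^3$, and finitely many terms with components in $\cL^1,\cL^2,\dots$. Define
\begin{equation}\label{eq:Phi}
\Phi(s,y)=(s,\ y+\chi_a\xi_a(s))\quad\text{in }\K_a,\qquad\Phi=\mathrm{id}\quad\text{elsewhere}.
\end{equation}
For large $R$ this is a diffeomorphism, and it and its inverse have bounded derivatives. Let $\Box_\xi$ be the pull-back of $\Box$. The function $\bar\phi=u\circ\Phi^{-1}$ has the error $\Err\circ\Phi^{-1}$, where
\[
\Err=\Err(\xi,u)=\Box_\xi u+f(u).
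\]
The main result of this section is the following.

\begin{prop}\label{prop:ansatz}
For every $n\geq2$ there is a pair $(\xi,u)$ such that
\begin{equation}\tag{H$_n$}
u\in\sum_aW_a(y_a)+\A^{2,1},\qquad\Err\in\A^{n+2,n},\qquad[u-W_a]^1_a\in\cL^1U_a\ \text{ in case (C)}.
\end{equation}
The corresponding functions $\bar\phi_n$ satisfy $|\bar\phi_n-\bar\phi_6|\lesssim_nt^{-3}$ for $n\geq6$ and large $t$.
\end{prop}

\subsection{Set up}

In the region $|y|<5\delta s$ we have
\begin{equation}\label{eq:D}
\Box_\xi=\Delta-D^2,\qquad D=\partial_s-\dot\xi_a\cdot\nabla,\qquad|\dot\xi_a|\lesssim s^{-1},\quad|\ddot\xi_a|\lesssim s^{-2}.
\end{equation}
Outside these regions, the entries of $d\Phi-\mathrm{Id}$ have order $1$ at $I^+$. Hence $\Box_\xi-\Box$ maps $\A^{p,q}$ to $\A^{p+3,q+2}$.

Let $u\in\sum_aW_a+\A^{1,1}$ and $v\in\A^{p,q}$ with $p,q\geq1$. Then $f(u+v)-f(u)$ lies in $\A^{p+4,q}$, and it agrees with $V_av$ to leading order at $F_a$. Therefore
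\begin{equation}\label{eq:lin}
\Err(\xi,u+v)-\Err(\xi,u)\in\A^{p+2,q},\ \text{ with leading parts }\ \Box[v]^p_+\ \text{ and }\ (\Delta+V_a)[v]^q_a .
\end{equation}
Lemma \ref{lem:elliptic} solves the model problem at $F_a$. The next lemma solves the one at $I^+$.

\begin{lemma}\label{lem:plus}
Let $n\geq1$ and $F\in\cH^{n+2,-2}$. There is $v\in\cH^{n,0}$ with $\Box v=F$ off the rays.
\end{lemma}

\begin{proof}
If $g$ is log-homogeneous of degree $j+2$, then
\[
\Box\big(s^{-n}\log^ks\;g(y/s)\big)=s^{-n-2}\Big(\log^ks\;(\Delta g)(y/s)+\sum_{k'\leq k}\log^{k'}s\;g_{k'}(y/s)\Big),
\]
where the $g_{k'}$ have degree $j+2$. By Lemma \ref{lem:elliptic}\,a) we can thus remove the expansion of $F$ at each ray term by term, without raising the power of $\log s$. After a Borel summation and multiplication by $\chi_a$, we may assume that $F$ is smooth on $\{t\geq0\}\setminus0$. Take the advanced potential
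\[
v(t,x)=-\frac1{4\pi}\int_{\R^3}F(t+|x'|,\ x+x')\,\frac{dx'}{|x'|}.
\]
The argument of $F$ has norm comparable to $R+|x'|$. Since $n\geq1$, the integral converges together with all its derivatives. So $v$ is smooth on $\{t\geq0\}\setminus0$, solves $\Box v=F$, and is log-homogeneous of degree $-n$ by scaling.
\end{proof}

On $\cL^q$ the operator $s\partial_s$ acts as $-q+\partial_l$, where $l=\log s$. An entire function of $s\partial_s$ is defined on $\cL^q$ by its Taylor series at $-q$.

\begin{lemma}\label{lem:algebra}
Let $M(\nu)$ be a $k\times k$ matrix of entire functions, real for real $\nu$, with $\det M\not\equiv0$. Then $M(s\partial_s)$ maps $(\cL^q)^k$ onto itself for every $q$.
\end{lemma}

\begin{proof}
By Cramer's rule it suffices to treat the scalar operator $(\det M)(-q+\partial_l)$. This is a power of $\partial_l$ times an invertible operator on $\R[l]$, so it is onto.
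\end{proof}

\subsection{Starting conditions}

\begin{lemma}\label{lem:example}
There is a configuration of type (C) with four solitons of scale $1$.
\end{lemma}

\begin{proof}
Take the four velocities $(\pm\frac12,\pm\beta,0)$ with $0<\beta\leq\frac12$, and let $c_a$ be the sign of the first coordinate. Let $\theta_1,\theta_2,\theta_3$ be the rapidities between two velocities that differ in the first coordinate, in the second, and in both. All four conditions \eqref{eq:balance} read
\[
1/\sinh\theta_2=1/\sinh\theta_1+1/\sinh\theta_3 .
\]
As $\beta\to0$, only the left side diverges. At $\beta=\frac12$ we have $\theta_1=\theta_2$, so the right side is larger. Equality holds for some $\beta$ in between.
\end{proof}

\begin{lemma}\label{lem:start}
There is $u$ such that $(0,u)$ satisfies {\rm(H$_2$)} and $[\Err]^2_a$ contains no $\log s$.
\end{lemma}

\begin{proof}
For $u=\sum W_a$ the error is $f(\sum W_a)-\sum f(W_a)\in\A^{5,1}$. By \eqref{eq:ray}, its leading part at $F_a$ is $s^{-1}h_aV_a$. In case (C) this vanishes.

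In case (S), $V_a$ is radial and hence orthogonal to $\Z_a$. Solve $(\Delta+V_a)w_a=-h_aV_a$ with $w_a\in\A^1$, and add $\sum\chi_at_a^{-1}w_a(y_a)\in\A^{2,1}$ to $u$. By \eqref{eq:lin}, $\Err\in\A^{4,2}$.

In both cases $W_b=c_b/|y_b|+O(|y_b|^{-3})$, so the expansion of $u$ at $F_a$ has no $\log s$ before order $3$. The same is then true of $\Err$.
\end{proof}

\subsection{Improvements}\label{sec:improve}

\begin{proof}[Proof of Proposition \ref{prop:ansatz}]
We pass from (H$_n$) to (H$_{n+1}$) in four steps.

\emph{Step 1: translations.} Add to each $\xi_a$ a function $\zeta_a\in(\cL^{n-2})^3$. By \eqref{eq:D}, in $|y|<5\delta s$ the error changes by
\[
2\dot\zeta_a\cdot\nabla\partial_su+\ddot\zeta_a\cdot\nabla u-(\dot\zeta_a\cdot\nabla)\big((2\dot\xi_a+\dot\zeta_a)\cdot\nabla\big)u .
\]
Since $\partial_sW_a=0$, the first term lies in $\A^{n+2,n+1}$. The other two lie in $\A^{n+2,n}$, and their leading parts at $F_a$ are obtained by replacing $u$ with $W_a$. In the rest of $\K_a$, the matrix $d\Phi$ changes by a term of order $n-1$ at $I^+$, so the error changes by a term of order $n+2$.

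Thus we still have $\Err\in\A^{n+2,n}$. By parity, $\ip{[\Err]^n_a,\partial_jW_a}$ changes by $\ddot\zeta^j_a\|\partial_jW_a\|_{L^2}^2$. As $\partial_s^2:\cL^{n-2}\to\cL^n$ is onto, we can arrange that
\begin{equation}\label{eq:orth}
[\Err]^n_a\perp\partial_jW_a\qquad\text{for all }a,j .
\end{equation}
For $n=2$, Lemma \ref{lem:start} allows the choice $\zeta_a=\ell_a\log(\gamma_as)$. Hence $\xi_a$ always has the required form.

\emph{Step 2: the face $I^+$.} We have $[\Err]^{n+2}_+\in\cH^{n+2,-2}$. Solve $\Box v=-[\Err]_+^{n+2}$ by Lemma \ref{lem:plus}, and add $\psi v\in\A^{n,n}$ to $u$. By \eqref{eq:lin}, now $\Err\in\A^{n+3,n}$. The leading part at $F_a$ has changed by an element of $(\Delta+V_a)\cL^n\A^0$, so \eqref{eq:orth} persists by \eqref{eq:green}.

\emph{Step 3: scaling, in case (C) only.} For functions $\mu_b\in\cL^{n-1}$ to be chosen, add to $u$ the function
\[
v=\sum_b\mu_b(t_b+\ip{y_b})\,U_b(y_b)\in\A^{n,n-1}.
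\]
Its leading part at $I^+$ is $\sum_b\mu_b(t_b+|y_b|)/|y_b|$, which is a free wave off the rays. By \eqref{eq:lin}, the error keeps order $n+3$ at $I^+$.

In $\K_a$ write $v=\mu_a(s)U_a+v'$. Then $v'\in\A^{n,n}$, and by \eqref{eq:ray}
\[
[v']^n_a\in g_a(s)+\cL^n\A^1,\qquad g_a(s)=\dot\mu_a(s)+\sum_{b\neq a}\frac{\mu_b(e^{\theta_{ab}}s)}{s\sinh\theta_{ab}} .
\]
Near $F_a$ the error changes by
\[
-D^2(\mu_aU_a)+(\Box_\xi+V_a)v'+\big(f(u+v)-f(u)-V_av\big).
\]
The first term has order $n+1$ at $F_a$. The last term has order $n$. By the last condition in (H$_n$), its leading part lies in $\cL^nW_a^3U_a^2$, and this is orthogonal to $\Z_a$ by Lemma \ref{lem:cancel}. So $\Err\in\A^{n+3,n}$. By \eqref{eq:green}, condition \eqref{eq:orth} persists, and $\ip{[\Err]^n_a,U_a}$ changes by $g_a\ip{V_a,U_a}=4\pi g_a$.

Now $sg=M(s\partial_s)\mu$, where
\[
M_{aa}(\nu)=\nu,\qquad M_{ab}(\nu)=e^{\nu\theta_{ab}}/\sinh\theta_{ab}\quad(a\neq b).
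\]
Since $M(\nu)/\nu\to\mathrm{Id}$ as $\nu\to-\infty$, Lemma \ref{lem:algebra} applies. We choose $\mu$ so that $[\Err]^n_a\perp U_a$ for all $a$. The leading part $[u-W_a]^1_a$ changes only when $n=2$, and then by $\mu_aU_a$.

\emph{Step 4: the faces $F_a$.} Now $[\Err]^n_a\in\cL^n\A^3$ is orthogonal to $\Z_a$. By Lemma \ref{lem:elliptic} there is $w_a\in\cL^n\A^1$ with $(\Delta+V_a)w_a=-[\Err]^n_a$. Add $\sum\chi_aw_a\in\A^{n+1,n}$ to $u$. By \eqref{eq:lin}, $\Err\in\A^{n+3,n+1}$.

All corrections to $u$ lie in $\A^{2,1}$, so (H$_{n+1}$) holds. For $n\geq6$, the changes in $\xi$ and $u$ are $O(t^{-3})$, which gives the last claim.
\end{proof}

\subsection{Using outgoing radiation}\label{sec:rad}

This subsection is used only for Theorem \ref{thm:rad}. We take $f=\phi^5$ and $\xi=0$, and we drop \eqref{eq:balance}. We work in $\rho:=t-r\geq1$. Near the light cone we use the chart $(1/\rho,\rho/r,x/r)$, which adds a face $\scri=\{\rho/r=0\}$. The subscript in $\A^{p,q}_j$ denotes the order at $\scri$. In the coordinates $(\rho,r,x/r)$,
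\begin{equation}\label{eq:null}
r\Box v=\big(-2\partial_\rho\partial_r+\partial_r^2+r^{-2}\Delta_{S^2}\big)(rv).
\end{equation}

\begin{lemma}\label{lem:free}
Let $n\geq1$. There is a free wave $v\in\A^{n,n}_1$ for which $(v,s\nabla v)|_{y_a=0}\in(\cL^n)^4$ is arbitrarily prescribed on every ray.
\end{lemma}

\begin{proof}
For $\mu_{b,j}\in\cL^n$, and with the convention $\omega_0=1$, put
\[
v=\sum_b\sum_{j=0}^3\int_{S^2}\omega_j\,\mu_{b,j}(t_b+\omega\cdot y_b)\,\frac{d\omega}{4\pi}.
\]
The term $j=0$ equals $(\tilde\mu(t_b+|y_b|)-\tilde\mu(t_b-|y_b|))/(2|y_b|)$, where $\tilde\mu'=\mu_{b,0}$. The other terms are $y_b$-derivatives of such expressions. Near $\scri$, the function $t_b-|y_b|$ is $\rho$ times a smooth positive function of $x/t$. Hence $v\in\A_1^{n,n}$.

The data on the rays are $M(s\partial_s)\mu$ for an entire matrix $M(\nu)$, which is found by inserting $s^\nu$ for $\mu_{b,j}$. Divide the rows that belong to the gradients by $\nu$. The diagonal blocks become $\mathrm{diag}(1,\frac13,\frac13,\frac13)$. The other blocks tend to $0$ as $\nu\to i\infty$, by \eqref{eq:ray} and the Riemann--Lebesgue lemma. So Lemma \ref{lem:algebra} applies.
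\end{proof}

\begin{prop}\label{prop:rad}
For every $n\geq6$ there is $u_n\in\sum W_a+\A_1^{1,1}$ with $[u_n-W_a]^1_a=0$ and $\Err\in\A^{n+2,n}_{n+1}$. In the cones, $|u_n-u_6|\lesssim_nt^{-3}$.
\end{prop}

\begin{proof}
Add to $\sum W_a$ a free wave with the values $-h_a/s$ on the rays. Then $[u-W_a]^1_a=0$ and $\Err\in\A^{4,2}_5$. We pass from $\Err\in\A_5^{n+2,n}$ to $\Err\in\A_5^{n+3,n+1}$ by the four steps above, with three changes.

In Step 1, add a free wave $v\in\A_1^{n-1,n}$ that vanishes on the rays. The error changes by an element of $\A^{n+3,n}_5$ with leading part $V_a\,y\cdot(\nabla v|_{y=0})$ at $F_a$. Since $\ip{V_ay_i,\partial_jW_a}=-4\pi c_a\delta_{ij}$, we can achieve \eqref{eq:orth}.

In Step 2, first remove the expansion of $[\Err]^{n+2}_+$ at the light cone. This is done term by term, by inverting $\partial_\rho\partial_r$ in \eqref{eq:null}; the remaining terms of \eqref{eq:null} gain a factor $\rho/r$. The logarithmic degree rises at most once, when $\int d\rho/\rho$ occurs. So the Borel sum is log-homogeneous, and it has order $4$ at $\scri$. What is left of the source extends smoothly by zero to $t<r$, and Lemma \ref{lem:plus} applies.

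In Step 3, add a free wave in $\A^{n,n}_1$ with values $g_a$ on the rays. The leading part of the error changes by $g_aV_a$, and we choose $g_a$ to make it orthogonal to $U_a$.

It remains to improve the order at $\scri$. Suppose that $\Err\in\A_j^{n+2,n}$ with $5\leq j\leq n$, and let $F$ be its leading part at $\scri$. Solve $2\partial_\rho\partial_r(rv)=rF$ by integrating from $\rho=\infty$ and $r=\infty$. Cut $v$ off to small $\rho/r$ and add it to $u$. It has order $j-1$ at $\scri$ and order $n$ at $I^+$. By \eqref{eq:null}, the new error lies in $\A_{j+1}^{n+2,n}$.
\end{proof}

\section{Linear theory}\label{sec:linear}

Let $\bar\phi=u\circ\Phi^{-1}$ be the function $\bar\phi_6$, and let $L=\Box+f'(\bar\phi)$. We use only the following properties.
\begin{itemize}
\item In $\K_a$, we have $u-W_a\in\A^{1,1}$ and $\Err\in\A^{5,3}$. For the critical equation, $[u-W_a]^1_a\in\cL^1U_a$.
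\item Outside the cones, $|f'(\bar\phi)|\lesssim t^{-2}$.
\end{itemize}
Write $\|v\|_*=\|\tau^{-m}v\|_{L^2(\R^{3+1})}$. Implicit constants in this section do not depend on $m$ or $T$.

\begin{prop}\label{prop:carleman}
There is $m_0$ such that for $m\geq m_0$, for $T$ large depending on $m$, and for all $v\in C_c^\infty(\{t>T\})$,
\begin{equation}\label{eq:carleman}
m^2\|\tau^{-2}v\|_*\lesssim\|Lv\|_* .
\end{equation}
The same holds, with the same $m_0$ and a larger $T$, if the potential is changed by $O(t^{-3})$.
\end{prop}

\subsection{The free equation}

Integrating $\tau^{-2m-2j-1}\partial_t(v^2)$ by parts gives Hardy's inequality
\begin{equation}\label{eq:hardy}
m\|\tau^{-j-1}v\|_*\lesssim\|\tau^{-j}\partial_tv\|_*\qquad(j=0,1)
\end{equation}
for test functions on $t>0$. Next, multiply the identity
\[
-\Box v\,\partial_tv=\tfrac12\partial_t|\partial v|^2-\operatorname{div}(\partial_tv\,\nabla v)
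\]
by $\tau^{-2m-1}$ and integrate. We obtain
\[
-\int\tau^{-2m-1}\,\Box v\,\partial_tv=(2m+1)\int\tau^{-2m-2}\Big(\tfrac12\partial_t\tau\,|\partial v|^2-\partial_tv\,\nabla v\cdot\nabla\tau\Big).
\]
Since $\partial_t\tau-|\nabla\tau|\gtrsim1$, it follows that
\begin{equation}\label{eq:free}
m\|\tau^{-1}\partial v\|_*\lesssim\|\Box v\|_* .
\end{equation}

\subsection{One soliton}

We work in the region $|y|<4\delta s$ of one cone and drop the index $a$, except on $V_a$. The pull-back of $L$ by $\Phi$ is
\[
P=\Delta-D^2+V,\qquad V=f'(u).
\]
Here $\|\cdot\|$ is the norm of $L^2(\R^3_y)$, and $\tau=s$. For a function $g$ of $s$ alone we put $\|g\|_*=\|s^{-m}g\|_{L^2(ds)}$. Inequality \eqref{eq:hardy} holds with $\partial_s$ in place of $\partial_t$, also for such functions.

\begin{lemma}\label{lem:one}
For large $m$ and all $v\in C_c^\infty(\{s>m^4,\ |y|<4\delta s\})$,
\[
m\|s^{-1}\partial_sv\|_*+m\|s^{-1}\one_{|y|>\delta s}\nabla v\|_*\lesssim\|Pv\|_* .
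\]
\end{lemma}

\begin{proof}
Put $S=\|Pv\|_*+\|s^{-1}\partial_sv\|_*$. It suffices to bound the left side by $S$, since the second term of $S$ is then absorbed. By \eqref{eq:hardy}, $\|s^{-2}v\|_*\lesssim S$.

We use \eqref{eq:size} with $\epsilon=1/8$. Since $\dot\xi\cdot\nabla$ is skew and $\Delta+V$ is symmetric, every smooth function $Z$ satisfies
\begin{equation}\label{eq:pair}
\frac{d^2}{ds^2}\ip{v,Z}=\ip{v,PZ}-\ip{Pv,Z}+2\frac d{ds}\ip{v,DZ}.
\end{equation}

\emph{Step 1: translation modes.} Fix $\vartheta\in C_c^\infty(\{|\cdot|<3\delta\})$ equal to $1$ on $\{|\cdot|\leq2\delta\}$, and let $Z^0_j=\vartheta(y/s)\,\partial_ju$. From $u-W\in\A^{1,1}$ we get
\begin{equation}\label{eq:Z0}
\|\partial_s^i(Z_j^0-\partial_jW)\|_{H^1}\lesssim s^{-i-3/8}\qquad(i=0,1,2).
\end{equation}
The derivative $\partial_j$ commutes with $\Delta-D^2$, so $P\partial_ju=\partial_j\Err$. The commutator with the cutoff contributes $O(s^{-4+1/8})$ on a set of volume $O(s^3)$. Hence $\|PZ_j^0\|\lesssim s^{-2}$.

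Orthonormalise the $Z_j^0$ in $L^2$ by the Gram--Schmidt process. By \eqref{eq:Z0}, the $i$-th derivatives of the coefficients are $O(s^{-i})$ for $i\leq2$. Together with \eqref{eq:D}, this shows that the resulting functions $Z_j$ satisfy
\[
\|\partial_sZ_j\|+\|DZ_j\|+\|\one_{|y|>\delta s}\nabla Z_j\|\lesssim s^{-1},\qquad\|\partial_sDZ_j\|+\|PZ_j\|\lesssim s^{-2}.
\]
Write $v=\eta+\sum\beta_jZ_j$ with $\beta_j=\ip{v,Z_j}$. Then $\eta$ is a test function in the same region as $v$, and $\eta\perp Z_j^0$. By \eqref{eq:pair}, $\|\ddot\beta\|_*\lesssim S$. Two applications of \eqref{eq:hardy} give
\[
m\|s^{-1}\dot\beta\|_*+m^2\|s^{-2}\beta\|_*\lesssim S .
\]
So $\sum\beta_jZ_j$ obeys the desired bound. Moreover,
\[
P\eta=Pv+\sum_j\big(\ddot\beta_jZ_j+2\dot\beta_jDZ_j-\beta_jPZ_j\big),\qquad\text{so}\qquad\|P\eta\|_*\lesssim S .
\]

\emph{Step 2: kernel components of $\eta$.} Define
\[
e(s)=\|\partial_s\eta\|+\|\nabla\eta^\perp\|+s^{-1}\|\eta\| ,
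\]
and write $\eta=\eta^\perp+b_0U+b\cdot\nabla W$, where $b_0=0$ in case (S). Pair this identity with $U$ and with $\partial_jW$ over the ball $|y|<s$, which contains the support of $\eta$. On this ball these functions are mutually orthogonal, and
\[
\int U^2\sim s,\qquad\int(\partial_jW)^2\sim1,\qquad\int|y|^2U^2\lesssim s^3,\qquad\int|y|^2(\partial_jW)^2\lesssim s .
\]
We have $\||y|^{-1}\eta^\perp\|\lesssim e$ by Hardy's inequality in space, and $|\ip{\eta,U}|\lesssim s^{3/2}e$. Also $|\ip{\eta,\partial_jW}|\lesssim s^{5/8}e$, by \eqref{eq:Z0} and $\eta\perp Z_j^0$. It follows that $|b_0|\lesssim s^{1/2}e$ and $|b|\lesssim s^{5/8}e$.

On $|y|>\delta s$, the gradients of $U$ and $\partial_jW$ have norms $O(s^{-1/2})$ and $O(s^{-3/2})$. Therefore
\begin{equation}\label{eq:grad}
\|\nabla\eta\|\lesssim s^{5/8}e,\qquad\|\one_{|y|>\delta s}\nabla\eta\|\lesssim e .
\end{equation}
It remains to prove that $X:=\|s^{-1}e\|_*$ satisfies $X\lesssim S/m$.

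\emph{Step 3: the potential.} Let $w=[u-W]^1_a\in\cL^1\A^0$. The vanishing of $[\Err]^1_a$ says that $(\Delta+V_a)w=0$. We have
\[
V-V_a\in f''(W)\,w+\A^{4,2}.
\]
By Lemma \ref{lem:cancel}, the quadratic form with weight $f''(W)w$ vanishes on $\Z$. The same holds for the weight $f''(W)\,s\partial_sw$. Both weights are $O(s^{-7/8}\ip y^{-2})$, and elements of $\A^{4,2}$ are $O(s^{-15/8}\ip y^{-2})$. Hardy's inequality in space and \eqref{eq:grad} give
\begin{equation}\label{eq:pot}
\Big|\int(V-V_a)\eta^2\Big|+\Big|\int s\,\partial_sV\,\eta^2\Big|\lesssim s^{-7/8}\|\nabla\eta^\perp\|\,\|\nabla\eta\|+s^{-15/8}\|\nabla\eta\|^2\lesssim s^{-1/4}e^2 .
\end{equation}

\emph{Step 4: unstable modes.} Let $\alpha_i=\ip{\eta,Y_i}$. We have $PY_i=\kappa_i^2Y_i+(V-V_a)Y_i-D^2Y_i$. So \eqref{eq:pair}, \eqref{eq:D} and \eqref{eq:grad} give
\[
|\ddot\alpha_i-\kappa_i^2\alpha_i|\lesssim\|P\eta\|+s^{-1/4}e .
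\]
Put $g=s^{-m-1}\alpha_i$. Since $\alpha_i$ has compact support,
\[
\int s^{-2m-2}(\kappa_i^2\alpha_i-\ddot\alpha_i)\,\alpha_i\,ds=\int\dot g^2+\Big(\kappa_i^2-\frac{(m+1)^2}{s^2}\Big)g^2\,ds\geq\frac{\kappa_i^2}2\int g^2\,ds .
\]
Using $s>m^4$ once more, we conclude that
\begin{equation}\label{eq:alpha}
\|s^{-1}\alpha\|_*\lesssim(S+X)/m .
\end{equation}

\emph{Step 5: energy.} Define
\[
E(s)=\|\partial_s\eta\|^2-\|\dot\xi\cdot\nabla\eta\|^2+\|\nabla\eta\|^2-\int V\eta^2 .
\]
Multiplying $P\eta$ by $\partial_s\eta$ and integrating in $y$ gives
\[
\dot E=-2\ip{P\eta,\partial_s\eta}+2\ip{D\eta,\ddot\xi\cdot\nabla\eta}-\int\partial_sV\,\eta^2 .
\]
By \eqref{eq:D}, \eqref{eq:grad} and \eqref{eq:pot}, we have $|\dot E|\lesssim\|P\eta\|\,e+s^{-1}e^2$. Hence
\begin{equation}\label{eq:E}
\int s^{-2m-2}E\,ds=\frac1{2m+1}\int s^{-2m-1}\dot E\,ds\lesssim\frac{SX+X^2}m .
\end{equation}
The same three bounds show that $E$ differs from $\|\partial_s\eta\|^2+\int(|\nabla\eta|^2-V_a\eta^2)$ by $O(s^{-1/4}e^2)$. By Lemma \ref{lem:coercive}, there are constants $C,C'$ such that for large $s$
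\[
e^2\leq CE+C'\big(|\alpha|^2+s^{-2}\|\eta\|^2\big).
\]
Multiply by $s^{-2m-2}$ and integrate. Using \eqref{eq:E}, \eqref{eq:alpha} and the bound $\|s^{-2}\eta\|_*\lesssim X/m$ from \eqref{eq:hardy}, we get
\[
X^2\lesssim\frac{SX+X^2}m+\frac{(S+X)^2}{m^2}.
\]
For large $m$ this gives $X\lesssim S/m$.
\end{proof}

\subsection{Combining the estimates}

\begin{proof}[Proof of Proposition \ref{prop:carleman}]
Let $\vartheta_a=\vartheta(y_a/t_a)$ and $\vartheta_0=1-\sum_a\vartheta_a$. The set $\Omega=\{|y_a|\geq2\delta t_a\text{ for all }a\}$ contains the supports of $\vartheta_0$ and of all $\partial\vartheta_a$. Put
\[
\mathcal X[v]=m^2\|\tau^{-2}v\|_*+m\|\tau^{-1}\one_\Omega\,\partial v\|_* .
\]
By \eqref{eq:hardy} and \eqref{eq:free}, $\mathcal X[\vartheta_0v]\lesssim\|\Box(\vartheta_0v)\|_*$.

For large $T$, the function $(\vartheta_av)\circ\Phi$ is supported in the region of Lemma \ref{lem:one}. There $\Phi$ preserves $\tau$ and the volume, and $\Phi^{-1}(\Omega)$ lies in $|y|>\delta s$. So that lemma and \eqref{eq:hardy} give $\mathcal X[\vartheta_av]\lesssim\|L(\vartheta_av)\|_*$.

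The commutators $[\Box,\vartheta_a]v$ and the term $f'(\bar\phi)\vartheta_0v$ are bounded by a multiple of $\tau^{-1}\one_\Omega|\partial v|+\tau^{-2}|v|$. Summing over the pieces, we obtain
\[
\mathcal X[v]\lesssim\|Lv\|_*+m^{-1}\mathcal X[v].
\]
For large $m$ this proves \eqref{eq:carleman}. An additional potential of size $O(t^{-3})$ is absorbed by the left side of \eqref{eq:carleman} when $T$ is large.
\end{proof}

\section{Non-linear theory}\label{sec:nonlinear}

Let $\bar\phi=\bar\phi_n$ with $n\geq6$, and let $L=\Box+f'(\bar\phi)$. By Proposition \ref{prop:ansatz}, inequality \eqref{eq:carleman} holds for this operator, with $m_0$ independent of $n$. All derivatives of $\bar\phi$ are bounded. Define
\[
\|\phi\|_{k,l}=\sum_{|\alpha|\leq k}\|t^l\partial^\alpha\phi\|_{L^2(\{t>T\})}.
\]
From now on constants may depend on $k,m,n$, but not on $T$.

\begin{lemma}\label{lem:solve}
Let $m\geq\max(m_0,k+1)$ and let $T$ be large. There is a linear map $G$ such that $LGF=F$ on $t>T$ and $\|GF\|_{k,m-k}\lesssim\|F\|_{k,m+2}$.
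\end{lemma}

\begin{proof}
By \eqref{eq:carleman}, the map $\tau^{-m}Lv\mapsto\int Fv$, for $v\in C_c^\infty(\{t>T\})$, is a well defined functional on a subspace of $L^2$. Its norm is $\lesssim\|F\|_{0,m+2}$. Let $g$ be its Riesz representative in the closure of that subspace, and put $\phi=GF=\tau^{-m}g$. Since $L$ is formally self-adjoint, $L\phi=F$ in distributions. Also $\|\phi\|_{0,m}\lesssim\|F\|_{0,m+2}$.

To gain derivatives, suppose that $\|\varphi\|_{0,l}$ and $\|\Box\varphi\|_{0,l}$ are finite for some $l\geq1$. We claim that
\begin{equation}\label{eq:gain}
\|\partial\varphi\|_{0,l-1}\lesssim\|\Box\varphi\|_{0,l}.
\end{equation}
After mollifying in $x$, the functions $\varphi$, $\nabla\varphi$ and $\partial_t^2\varphi$ lie in $L^2(\{t>T\})$, and hence so does $\partial_t\varphi$. So the energy of $\varphi$ tends to $0$ along a sequence of times, and the energy inequality gives
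\[
\|\partial\varphi(t)\|_{L^2}\leq\int_t^\infty\|\Box\varphi(t')\|_{L^2}\,dt' .
\]
Hardy's inequality yields \eqref{eq:gain}, and we remove the mollification.

Now apply \eqref{eq:gain} to the derivatives of $\phi$, using $\Box\phi=F-f'(\bar\phi)\phi$. This gives $\|\phi\|_{j+1,m-j-1}\lesssim\|F\|_{k,m+2}+\|\phi\|_{j,m-j}$ for $j<k$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose in turn $k=N+3$, then $m\geq\max(m_0,2k+3)$, then $n=m+6$, and finally $T$ large.

a) By (H$_n$) and \eqref{eq:size}, the error $\mathfrak e=\Box\bar\phi+f(\bar\phi)$ and all its derivatives are $O(R^{-m-5})$. This proves a), and it shows that $\|\mathfrak e\|_{k,m+2}\lesssim T^{-1}$.

b) Let $\mathcal N(\phi)=f(\bar\phi+\phi)-f(\bar\phi)-f'(\bar\phi)\phi$. This is a polynomial in $\phi$ without constant or linear term, and its coefficients have bounded derivatives. The space $H^k(\{t>T\})$ is an algebra, and $2(m-k)\geq m+3$. So on the unit ball of $\|\cdot\|_{k,m-k}$,
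\[
\|\mathcal N(\phi)-\mathcal N(\phi')\|_{k,m+2}\leq T^{-1}\|\mathcal N(\phi)-\mathcal N(\phi')\|_{k,2(m-k)}\lesssim T^{-1}\|\phi-\phi'\|_{k,m-k}.
\]
By Lemma \ref{lem:solve}, the map $\phi\mapsto-G(\mathfrak e+\mathcal N(\phi))$ is a contraction of this ball for large $T$. For its fixed point, $\bar\phi+\phi$ solves \eqref{eq:main}. Since $m-k\geq N$ and $k=N+3$, the Sobolev and trace inequalities give the bounds in b).

c) Outside the cones, $|\partial\bar\phi|\lesssim R^{-2+\epsilon}$. Together with b), this gives the statement about null rays.

By \eqref{eq:size}, the gradient of an element of $\A^{2,1}$ is $O(R^{-1+\epsilon}d^{-2})$. It therefore tends to $0$ in $L^2_x$, as does $\partial\phi$. It remains to compare $W_a(y_a\circ\Phi^{-1})$ with $W_a(y_a-\ell_a\log t)$.

Where $|y_a|\leq t^{1/2}$ we have $\gamma_at_a=t+O(t^{1/2})$. There the two arguments differ by $\xi_a(t_a)-\ell_a\log t=O(t^{-1/2})$, and this difference has gradient $O(t^{-1})$. Where $|y_a|>t^{1/2}$, both functions have gradient $O(|y_a|^{-2})$, which is $O(t^{-1/4})$ in $L^2_x$. This proves c), with $z_a'=B_a^{-1}\ell_a$.
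\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
Take $u_n$ from Proposition \ref{prop:rad}. Multiply $u_n$ and its error by a cutoff in $t-r$ that vanishes for $t-r\leq1$ and equals $1$ for $t-r\geq2$. Call the results $\bar\phi$ and $\mathfrak e$.

For $n=6$, the properties listed at the start of Section \ref{sec:linear} hold with $\xi=0$. For $n>6$ the potential differs from this one by $O(t^{-3})$. All derivatives of $\mathfrak e$ are $O(R^{-n+1})$. So the contraction above applies without change, and it gives a solution where the cutoff equals $1$.
\end{proof}

\appendix
\section{The supercritical ground state}\label{app}

\begin{lemma}
The nonlinearity $f=\phi^7-\phi^9$ has a non-degenerate soliton.
\end{lemma}

Non-degeneracy is treated in \cite{LR20}. Since we need it in $\dot H^1$ and not only in $L^2$, we include the standard oscillation argument, as used for instance in \cite{CGNT07}.

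\begin{proof}
We use the zero mass theorem of Berestycki and Lions \cite[Section 5]{BL83}, with $f$ replaced by $0$ for $|\phi|>1$. It gives a positive, radial, decreasing, classical solution $Q\in\dot H^1$. This solution minimises $\int|\nabla Q|^2$ among functions with the same value of $\int F(Q)$, where $F'=f$ and $F(0)=0$.

By the maximum principle $Q<1$, and so $Q'<0$ for $r>0$. Radial functions in $\dot H^1$ are $O(r^{-1/2})$. Hence $f(Q)$ is integrable and $Q=O(1/r)$. Let $V=f'(Q)$. By minimality,
\begin{equation}\label{eq:second}
\int|\nabla\eta|^2-V\eta^2\geq0\qquad\text{for compactly supported Lipschitz }\eta\perp f(Q).
\end{equation}
Let $g(r)\not\equiv0$ be the profile of a kernel element in the $\ell$-th spherical harmonic. The proof of Lemma \ref{lem:elliptic} shows that kernel elements lie in $\A^1$.

Suppose that $\ell\geq1$, and put $h=-Q'>0$. Then
\[
\big(r^2(g'h-gh')\big)'=(\ell(\ell+1)-2)\,gh .
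\]
For $\ell=1$ the Wronskian vanishes, so $g$ is a multiple of $Q'$. For $\ell\geq2$, integrate over the first nodal interval of $g$, on which we may assume $g>0$. The left side is nonpositive and the right side is positive, which is a contradiction.

Suppose that $\ell=0$. We have
\[
(\Delta+V)Q=6Q^7-8Q^9,\qquad(\Delta+V)(rQ')=-2Q^7+2Q^9 .
\]
By Green's formula, $g\perp Q^7(Q^2-c)$ for every constant $c$. As $Q$ is strictly decreasing, $g$ must have at least two zeros $r_1<r_2$.

Some nonzero combination $\eta$ of $g\one_{r<r_1}$ and $g\one_{r_1<r<r_2}$ is orthogonal to $f(Q)$. It gives equality in \eqref{eq:second}, so $(\Delta+V)\eta$ is a multiple of $f(Q)$. This multiple is zero, because $\eta$ vanishes for $r>r_2$. By uniqueness for the radial equation, $\eta=0$, which is a contradiction.
\end{proof}

\begin{thebibliography}{CGNT07}

\bibitem[BL83]{BL83} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

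\bibitem[CGNT07]{CGNT07} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem[CHS26]{CHS26} X. Chen, J. Holmer and S. Shen, \emph{Conformal oscillation, a global Kelvin tower, and concentric Type II blow-up for the three-dimensional quintic wave equation}, arXiv:2611.41699.

\bibitem[DM08]{DM08} T. Duyckaerts and F. Merle, \emph{Dynamics of threshold solutions for energy-critical wave equation}, Int. Math. Res. Pap. (2008), rpn002.

\bibitem[Gri01]{Gri01} D. Grieser, \emph{Basics of the $b$-calculus}, in Approaches to Singular Analysis, Birkh\"auser, 2001.

\bibitem[Hin23]{Hin23} P. Hintz, \emph{Gluing small black holes along timelike geodesics I: formal solution}, arXiv:2306.07409.

\bibitem[H\"or63]{Hor63} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

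\bibitem[Kad24a]{Kad24a} I. Kadar, \emph{A scattering theory construction of dynamical solitons in 3d}, arXiv:2403.13891.

\bibitem[Kad24b]{Kad24b} I. Kadar, \emph{Construction of multi-soliton solutions for the energy critical wave equation in dimension 3}, arXiv:2409.05267.

\bibitem[Kad26]{Kad26} I. Kadar, \emph{Smooth finite time singularity formation without quantization}, arXiv:2603.14985.

\bibitem[KST09]{KST09} J. Krieger, W. Schlag and D. Tataru, \emph{Slow blow-up solutions for the $H^1(\R^3)$ critical focusing semilinear wave equation}, Duke Math. J. 147 (2009), 1--53.

\bibitem[LR20]{LR20} M. Lewin and S. Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations 59 (2020), 197.

\bibitem[MM16]{MM16} Y. Martel and F. Merle, \emph{Construction of multi-solitons for the energy-critical wave equation in dimension 5}, Arch. Ration. Mech. Anal. 222 (2016), 1113--1160.

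\bibitem[MM25]{MM25} Y. Martel and F. Merle, \emph{Existence of multi-solitons with any parameters for the 5D energy critical wave equation}, arXiv:2510.19609.

\bibitem[Rey90]{Rey90} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\end{thebibliography}

\end{document}
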